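# A Sharp Form of Lie's Second Theorem in Synthetic Differential Geometry

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine exactly which groupoids in a well-adapted model of synthetic differential geometry satisfy Lie's second theorem. The condition is that every arrow is a composite of paths and infinitesimal arrows, uniquely up to homotopy. It is necessary for every internal category, and sufficient for a class of categories that contains all groupoids. It follows that Burke's synthetic version of Lie's second theorem holds in these models without the hypothesis that the jet part is path connected, although that hypothesis is not implied by the others. We also prove Lie's first theorem in this setting and give a counterexample to Lie's third theorem.

# 1 Introduction

Integration and differentiation form an adjoint pair of functors between formal group laws and Lie groups. Lie's second theorem says that the counit is invertible at every simply connected Lie group. The converse also holds, because the counit is the universal covering of the identity component.

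In [2] Burke constructs an analogous adjunction

$$Cat_\infty(\mathcal E)\ \underset{(-)_\infty}{\overset{(-)_{int}}{\rightleftarrows}}\ Cat_{int}(\mathcal E)\tag{1}$$

between the jet categories and the integral complete categories in a well-adapted model $\mathcal E$ of synthetic differential geometry. We say that a category $\mathbb C$ in $\mathcal E$ has the *Lie property* iff the inclusion $\iota:\mathbb C_\infty\to\mathbb C$ of its jet part belongs to the left class of Burke's integral factorisation system. In that case every functor from $\mathbb C_\infty$ to an integral complete category extends uniquely to $\mathbb C$. The main result of [2], its Theorem 8.1, states that $\mathbb C$ has the Lie property if $\mathbb C$ is simply connected and $\mathbb C_\infty$ is path connected.

In this paper we replace these two hypotheses by a necessary and sufficient condition. A *chain* in $\mathbb C$ is a finite composable list of paths and arrows of $\mathbb C_\infty$. Roughly speaking, $\mathbb C$ is *weakly simply connected* iff each arrow is the composite of a chain that is unique up to subdivision and homotopy. It is *flatly simply connected* iff the same holds using only infinitesimally constant homotopies. An arrow $f$ is *regular* iff each infinitesimal variation of $f$ with fixed source arises uniquely by composing $f$ with a variation of the identity. The precise statements are Definitions 3.3 and 4.1.

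**Main Theorem** (Theorem 5.1). *For every category $\mathbb C$ in a well-adapted model,*

$$\text{flatly simply connected}\ \Longrightarrow\ \text{Lie property}\ \Longrightarrow\ \text{weakly simply connected}.$$

*If every arrow of $\mathbb C$ is regular, and in particular if $\mathbb C$ is a groupoid, then the three conditions are equivalent. If every split monomorphism of $\mathbb C$ is invertible then the first two are equivalent.*

Besides supplying a converse, this strengthens the theorem of [2] in two ways.

Firstly, every simply connected category has the Lie property, with no assumption on its jet part (Theorem 5.4). This covers new cases: in Section 6.2 we construct a simply connected, integral complete groupoid whose jet part is not path connected.

Secondly, the theorem applies to categories with non-invertible arrows, such as the monoid of non-negative reals. Although [2] is phrased in terms of categories, its notion of simple connectedness forces every arrow to be invertible (Proposition 5.3).

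The proof computes the integral factorisation of $\iota$ explicitly, and so it also yields Lie's first theorem (Corollary 5.2). In Section 6 we show that three further strengthenings are false:

- weak simple connectedness is not sufficient for arbitrary categories;
- the hypothesis on the jet part cannot be dropped in the axiomatic setting of Section 5 of [2], where $(-)_\infty$ is an arbitrary enriched mono-coreflection;
- the functor $(-)_\infty$ in (1) is not essentially surjective.

We do not know whether the Lie property implies flat simple connectedness for all categories with one-sided inverses.

**Relationship to Earlier Work**

The closest results are [2], its companion [3] and the thesis [1] on which they are based. In [3] the hypotheses of [2] are verified for source simply connected Hausdorff Lie groupoids in the Dubuc topos. An earlier synthetic treatment of integration for Lie groupoids is due to Kock [9]. For classical Lie groupoids Lie's second theorem is proved in [11] and [12], and there are versions for stacky groupoids [16] and locally convex groupoids [15].

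Our key calculation, Proposition 4.3, is a synthetic counterpart of the variation of $A$-paths used by Crainic and Fernandes [5]. The counterexample to Lie's third theorem exploits their monodromy obstruction. Homotopies through directed paths appear in control theory [4], in directed topology [7], and in work of Kizil and Lawson on extending local homomorphisms of Lie semigroups [8]. Regularity is related to Grad's notion of an arrow of full right rank in a Lie category [6].

# 2 Preliminaries

In this section we fix the setting and recall the constructions of [2] that we need. We then describe the right class of the integral factorisation system in elementary terms. Unless a stage of definition is mentioned we argue in the internal logic of $\mathcal E$.

## 2.1 Well-adapted Models

Throughout, $\mathcal E$ is a well-adapted model as in Section 2.1 of [2]. Thus it is a Grothendieck topos containing the smooth manifolds with boundary, among them the line $R$ and the unit interval $I$. We write $D_W$ for the spectrum of a Weil algebra $W$, with base point $0$. We put $D_k=\{d\in R:d^{k+1}=0\}$, $D=D_1$ and $D_\infty=\bigcup_kD_k$. We use the following standard properties, for which see [10] and [13].

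- **(A1)** The Kock-Lawvere axiom holds: $R\otimes W\cong R^{D_W}$.
- **(A2)** The functor $(-)^{D_W}$ preserves colimits. Hence internally a map out of $D_W$ lifts along any epimorphism, and a map from $D_W$ to a coproduct lands in a single summand.
- **(A3)** The half line $R_{\ge0}$ is closed under sums and products and contains $D_\infty$. For the resulting preorder we have $I=\{u:0\le u\le1\}$.

Some of our examples live in the Dubuc topos. Its site has finite limits and contains $R$, $I$ and the $D_W$. The covers of an object $X$ of the site are the open covers of its space $\Gamma X$ of real points, and $\Gamma(X\times Y)=\Gamma X\times\Gamma Y$. This topos satisfies the *integration axiom*: every $g\in R^I$ has a unique primitive vanishing at $0$.

## 2.2 Jets and Paths

Let $\mathbb C$ be a category in $\mathcal E$. We write $gf$ for the composite of $f$ followed by $g$.

**Definition 2.1.** A *vertical jet* in $\mathbb C$ is a map $j$ from some $D_W$ to the arrows of $\mathbb C$ such that the source of $j(d)$ does not depend on $d$. It is a *unit jet* iff in addition $j(0)$ is an identity. The *jet arrows* form the smallest collection of arrows that contains the identities and contains all values of a vertical jet $j$ whenever it contains $j(0)$.

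By Sections 3.2, 4.1 and 4.2 of [2], the jet arrows form a subcategory $\mathbb C_\infty$ with the same objects as $\mathbb C$, every functor preserves jet arrows, and $(\mathbb C_\infty)_\infty=\mathbb C_\infty$. We call $\mathbb C$ a *jet category* iff $\mathbb C_\infty=\mathbb C$.

Let $\mathbb I$ be the preorder $(I,\le)$. For $a,b\in I$ we write $a\approx b$ iff $b-a\in D_\infty$. By (A1) and (A3) the arrows of $\mathbb I_\infty$ are exactly the pairs $a\approx b$.

**Notation 2.2.** A *path* in $\mathbb C$ is a functor $\gamma:\mathbb I\to\mathbb C$. We write $\gamma(a,b)$ for the image of $a\le b$ and call $|\gamma|=\gamma(0,1)$ the *value* of $\gamma$. We write $\gamma_\infty$ for the restriction of $\gamma$ to $\mathbb I_\infty$, which lands in $\mathbb C_\infty$. For $a\le b$ the path $\gamma_{a,b}$ is the composite of $\gamma$ with $u\mapsto a+u(b-a)$.

**Definition 2.3.** The category $\mathbb C$ is *path connected* iff every arrow is the value of a path. It is *simply connected* iff in addition any four paths $\alpha,\beta,\alpha',\beta'$ with $|\beta||\alpha|=|\beta'||\alpha'|$ are respectively the bottom, right, left and top sides of a functor $\mathbb I^2\to\mathbb C$.

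These are the conditions used in Theorem 8.1 of [2]. They say that $\mathbb C^{\mathbb I}\to\mathbb C^{\mathbf 2}$ and $\mathbb C^{\mathbb I^2}\to\mathbb C^{\partial\mathbb I^2}$ are epimorphisms in $\mathcal E$, where $\partial\mathbb I^2$ is the pushout in Notation 7.2 of [2].

## 2.3 The Integral Factorisation System

The integral factorisation system $(\mathcal L,\mathcal R)$ of Section 6.1 of [2] is the $Cat(\mathcal E)$-enriched factorisation system generated by $\mathbb I_\infty\to\mathbb I$. Thus $r:\mathbb X\to\mathbb Y$ is in $\mathcal R$ iff

$$\mathbb X^{\mathbb I}\longrightarrow\mathbb X^{\mathbb I_\infty}\times_{\mathbb Y^{\mathbb I_\infty}}\mathbb Y^{\mathbb I}\tag{2}$$

is an isomorphism of internal categories. A category $\mathbb X$ is *integral complete* iff $\mathbb X\to1$ is in $\mathcal R$.

The class $\mathcal R$ is closed under the powers $r\mapsto r^{\mathbb A}$. Therefore a functor is in $\mathcal L$ as soon as it has the ordinary unique lifting property against every member of $\mathcal R$.

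**Definition 2.4.** Let $r:\mathbb X\to\mathbb Y$ be a functor. An *$r$-homotopy* is a family $c(u)$, $u\in I$, of arrows of $\mathbb X$ whose source, target and image under $r$ do not depend on $u$. It is *flat* iff $c(u)=c(u')$ whenever $u\approx u'$. The functor $r$ is *rigid* iff $c(0)=c(1)$ for every $r$-homotopy $c$. It is *separated* iff $c(0)=c(1)$ for every flat $r$-homotopy $c$.

**Lemma 2.5.** *Let $r$ be separated and let $\alpha,\beta$ be paths in $\mathbb X$. Let $\theta:\alpha_\infty\Rightarrow\beta_\infty$ be a natural transformation of functors into $\mathbb X$ such that $r\theta$ is natural on $\mathbb I$. Then $\theta$ is natural on $\mathbb I$. In particular, if $\alpha_\infty=\beta_\infty$ and $r\alpha=r\beta$ then $\alpha=\beta$.*

*Proof.* Fix $a\le b$, write $v=a+u(b-a)$ and put

$$c(u)=\beta(v,b)\,\theta_v\,\alpha(a,v).$$

The naturality of $r\theta$ shows that $c$ is an $r$-homotopy. If $u\approx u'$ then $v\approx v'$, and so

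$$c(u')=\beta(v',b)\,\theta_{v'}\,\alpha(v,v')\,\alpha(a,v)=\beta(v',b)\,\beta(v,v')\,\theta_v\,\alpha(a,v)=c(u).$$

Hence $\beta(a,b)\theta_a=c(0)=c(1)=\theta_b\alpha(a,b)$. For the last statement take $\theta$ to be the identity. $\square$

**Lemma 2.6.** *A functor $r:\mathbb X\to\mathbb Y$ is in $\mathcal R$ iff it is separated and satisfies:*

**(L)** *for every path $\gamma$ in $\mathbb Y$ and every $\alpha_0:\mathbb I_\infty\to\mathbb X$ with $r\alpha_0=\gamma_\infty$, there is a path $\alpha$ with $\alpha_\infty=\alpha_0$ and $r\alpha=\gamma$.*

*Proof.* Condition (L) says that (2) is surjective on objects. The functor (2) is always faithful, and if $r$ is separated then it is full and injective on objects by Lemma 2.5. Conversely, a flat $r$-homotopy is an arrow in the codomain of (2) between the images of two constant paths. So if (2) is full then $r$ is separated. $\square$

**Lemma 2.7.** *Let $\mathbb X$ be integral complete. Then every functor $\mathbb I_\infty^2\to\mathbb X$ extends to $\mathbb I^2$, and the value of every path in $\mathbb X$ is invertible.*

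*Proof.* The first statement follows from

$$(\mathbb X^{\mathbb I})^{\mathbb I}\cong(\mathbb X^{\mathbb I_\infty})^{\mathbb I}\cong(\mathbb X^{\mathbb I})^{\mathbb I_\infty}\cong(\mathbb X^{\mathbb I_\infty})^{\mathbb I_\infty}.$$

Given a path $\gamma$, let $\bar\gamma$ be the unique path extending the composite of $\gamma_\infty$ with $u\mapsto1-u$. Extend the composite of $\gamma_\infty$ with $(s,t)\mapsto s(1-t)$ to $\mathbb I^2$. By uniqueness of extensions, the bottom side of this square is $\gamma$, the right side is $\bar\gamma$ and the other two sides are constant. Hence $|\bar\gamma||\gamma|=1$. Applying this to $\bar\gamma$ gives $|\gamma||\bar\gamma|=1$. $\square$

# 3 The Monodromy Categories

In this section we factor the inclusion of the jet part of an arbitrary category as

$$\mathbb C_\infty\longrightarrow\mathbb C^\flat\longrightarrow\widetilde{\mathbb C}\longrightarrow\mathbb C.$$

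In Section 3.1 we construct the two middle terms. In Section 3.2 we prove that the first functor is in $\mathcal L$ and the last is in $\mathcal R$. In Section 3.3 we describe $\widetilde{\mathbb C}$ by generators and relations in the usual models.

## 3.1 Chains

Let $Ch(\mathbb C)$ be the free category on the following graph. Its vertices are the objects of $\mathbb C$. It has an edge $\langle k\rangle:x\to y$ for each jet arrow $k:x\to y$, and an edge $[\gamma]:\gamma(0)\to\gamma(1)$ for each path $\gamma$.

The arrows of $Ch(\mathbb C)$ are called *chains*. The object of chains is a coproduct, indexed by the finite sequences of the two types of edge. The *value* of a chain is its image under the functor to $\mathbb C$ given by $\langle k\rangle\mapsto k$ and $[\gamma]\mapsto|\gamma|$.

**Definition 3.1.** A congruence on $Ch(\mathbb C)$ is *admissible* iff it only relates chains with the same value and it contains the following relations:

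- **(E1)** $\langle1_x\rangle=1_x$ and $\langle k'\rangle\langle k\rangle=\langle k'k\rangle$;
- **(E2)** $[\gamma_{b,c}][\gamma_{a,b}]=[\gamma_{a,c}]$ for $a\le b\le c$;
- **(E3)** $[\gamma_{a,b}]=\langle\gamma(a,b)\rangle$ for $a\approx b$.

The quotient $\mathbb B$ by an admissible congruence comes with functors

$$\mathbb C_\infty\xrightarrow{\ \eta\ }\mathbb B\xrightarrow{\ p\ }\mathbb C,$$

where $\eta(k)=\langle k\rangle$ and $p$ takes the value. Both are the identity on objects, and $p\eta=\iota$. Constant paths represent identities. Each path $\gamma$ in $\mathbb C$ determines a path $\gamma^\dagger(a,b)=[\gamma_{a,b}]$ in $\mathbb B$, and

$$p\gamma^\dagger=\gamma,\qquad(\gamma^\dagger)_\infty=\eta\gamma_\infty,\qquad|\gamma^\dagger|=[\gamma].\tag{3}$$

**Definition 3.2.** The *monodromy category* $\widetilde{\mathbb C}$ is the quotient of $Ch(\mathbb C)$ by the least admissible congruence for which $p$ is rigid. The *flat monodromy category* $\mathbb C^\flat$ is the quotient by the least admissible congruence for which $p$ is separated.

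These least congruences exist. Indeed, the congruence of having the same value qualifies in both cases. The quotient by an intersection of congruences maps jointly monomorphically to the individual quotients, so both conditions are closed under intersections. Since rigid functors are separated, $\widetilde{\mathbb C}$ is a quotient of $\mathbb C^\flat$.

**Definition 3.3.** The category $\mathbb C$ is *weakly simply connected* iff $p:\widetilde{\mathbb C}\to\mathbb C$ is an isomorphism. It is *flatly simply connected* iff $p:\mathbb C^\flat\to\mathbb C$ is an isomorphism.

**Lemma 3.4.** *Let $\mathbb B$ be $\mathbb C^\flat$ or $\widetilde{\mathbb C}$. If there is a functor $\sigma:\mathbb C\to\mathbb B$ with $p\sigma=1$ and $\sigma\iota=\eta$, then $p$ is an isomorphism.*

*Proof.* By (3) and Lemma 2.5 we have $\sigma\gamma=\gamma^\dagger$ for every path $\gamma$. Hence $\sigma p$ fixes the generators $[\gamma]$ as well as the generators $\langle k\rangle$. $\square$

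## 3.2 Lifting Properties

**Proposition 3.5.** *For every $\mathbb C$ the functor $\eta:\mathbb C_\infty\to\mathbb C^\flat$ is in $\mathcal L$.*

*Proof.* Let $r:\mathbb X\to\mathbb Y$ be in $\mathcal R$. Let $\phi:\mathbb C_\infty\to\mathbb X$ and $\xi:\mathbb C^\flat\to\mathbb Y$ satisfy $r\phi=\xi\eta$. For each path $\gamma$ in $\mathbb C$ there is a unique path $\hat\gamma$ in $\mathbb X$ such that

$$\hat\gamma_\infty=\phi\gamma_\infty,\qquad r\hat\gamma=\xi\gamma^\dagger.$$

*Existence.* Define $\Psi:Ch(\mathbb C)\to\mathbb X$ to agree with $\phi$ on objects, with $\Psi\langle k\rangle=\phi(k)$ and $\Psi[\gamma]=|\hat\gamma|$. Then $r\Psi$ is the composite of the quotient functor to $\mathbb C^\flat$ with $\xi$. Since $(\gamma_{a,b})^\dagger=(\gamma^\dagger)_{a,b}$, uniqueness gives $\widehat{\gamma_{a,b}}=(\hat\gamma)_{a,b}$. Hence $\Psi[\gamma_{a,b}]=\hat\gamma(a,b)$, and so $\Psi$ respects (E1) to (E3).

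Consider the congruence that relates two chains iff they are equal in $\mathbb C^\flat$ and have the same image under $\Psi$. It is admissible, and its quotient $\mathbb B$ embeds in $\mathbb C^\flat\times\mathbb X$. Let $(c_1,c_2)$ be a flat $p$-homotopy in $\mathbb B$. Applying the separatedness of $\mathbb C^\flat\to\mathbb C$ to $u\mapsto c_1(uv)$, for each $v\in I$, shows that $c_1$ is constant. Then $rc_2=\xi c_1$ is constant, so $c_2$ is a flat $r$-homotopy and $c_2(0)=c_2(1)$.

Thus $\mathbb B\to\mathbb C$ is separated. By the minimality in Definition 3.2, $\Psi$ descends to a functor $\psi:\mathbb C^\flat\to\mathbb X$. It satisfies $\psi\eta=\phi$ and $r\psi=\xi$.

*Uniqueness.* By (3) any filler $\psi'$ satisfies $\psi'\gamma^\dagger=\hat\gamma$. So it agrees with $\psi$ on both types of generator. $\square$

**Proposition 3.6.** *For every $\mathbb C$ the functor $p:\widetilde{\mathbb C}\to\mathbb C$ is in $\mathcal R$.*

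*Proof.* By Lemma 2.6 we only need to check (L). Suppose that $p\alpha_0=\gamma_\infty$. For $a\approx b$ write $v=a+u(b-a)$, so that $a\approx v\approx b$. The family

$$u\longmapsto\gamma^\dagger(v,b)\,\alpha_0(a,v)$$

is a $p$-homotopy from $\gamma^\dagger(a,b)$ to $\alpha_0(a,b)$. Since $p$ is rigid these two arrows are equal. Therefore $\gamma^\dagger$ is the required path. $\square$

## 3.3 Generators and Relations

Definition 3.2 refers to homotopies in a quotient of $Ch(\mathbb C)$. In the usual models it is enough to use homotopies of the chains themselves.

**Proposition 3.7.** *Let $\mathcal E$ be the Dubuc topos or the Cahiers topos. Then the congruence defining $\widetilde{\mathbb C}$ is generated by (E1) to (E3) together with the relations $w(0)=w(1)$, where $w$ is an $I$-indexed family of chains with constant value.*

*Proof.* Let $\mathbb B$ be the quotient by these relations. They all hold in $\widetilde{\mathbb C}$, so it suffices to show that $\mathbb B\to\mathbb C$ is rigid.

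Take a $p$-homotopy $c$ in $\mathbb B$ at a representable stage $X$. Precompose it with the map $R\to I$ given by $t\mapsto\sin^2(\pi t/2)$, obtaining a family $c'$ indexed by $X\times R$. In both toposes $X\times R$ is representable and its covers are the open covers of $\Gamma X\times\mathbb R$. So $c'$ lifts to $Ch(\mathbb C)$ on an open cover.

By compactness of $[0,1]$, each point of $\Gamma X$ has a neighbourhood $U$ and an integer $n$ with the following property. For each $0\le i<n$, the family $c'$ lifts on $U\times J_i$ for some open interval $J_i\supset[i/n,(i+1)/n]$. Each lift is a family of chains with constant value, so $c'(i/n)=c'((i+1)/n)$ on $U$. Hence $c(0)=c(1)$. $\square$

# 4 Infinitesimal Variation of Chains

In this section we compute how an arrow of $\mathbb C^\flat$ changes along a vertical jet. This calculation takes the place of the assumption in [2] that the jet part is path connected. The idea is that an infinitesimal variation of a path is a natural transformation whose components are jet arrows, so that Lemma 2.5 applies to it.

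**Definition 4.1.** An arrow $f$ of $\mathbb C$ is *regular* iff for every vertical jet $j$ with $j(0)=f$ there is a unique unit jet $h$ such that $j(d)=h(d)f$ for all $d$. The category $\mathbb C$ is *regular* iff all of its arrows are regular. An arrow $g$ is a *factor* of $f$ iff $f=f''gf'$ for some $f'$ and $f''$.

**Remark 4.2.** Invertible arrows are regular, with $h(d)=j(d)f^{-1}$. Hence every groupoid $\mathbb G$ is regular, and so is every subcategory of $\mathbb G$ that contains $\mathbb G_\infty$.

Suppose instead that all split monomorphisms of $\mathbb C$ are invertible. If $f''gf'=1$ then $f'$ and $gf'$ are invertible, and hence so is $g$. Thus every factor of an identity is regular.

**Proposition 4.3.** *Let $j$ be a vertical jet in $\mathbb C^\flat$ such that every factor of $pj(0)$ is regular. Then there is a unit jet $h$ in $\mathbb C$ such that for all $d$*

$$j(d)=\eta(h(d))\,j(0).$$

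*Proof.* By (A2) the jet $j$ lifts to a single summand of the object of chains. So $j(d)=e_n(d)\cdots e_1(d)$, where each $e_i$ has the form $d\mapsto\langle k^d\rangle$ or $d\mapsto[\gamma^d]$. It suffices to prove the following for each $e=e_i$.

$(*)$ If $h$ is a unit jet such that $h(d)$ runs from the source of $e(0)$ to the source of $e(d)$, then there is a unit jet $h'$ such that $e(d)\,\eta(h(d))=\eta(h'(d))\,e(0)$ for all $d$.

Indeed, since $j$ is vertical we can start with the constant jet $h=1$ and apply $(*)$ to $e_1,\dots,e_n$ in turn.

*Jet Arrows.* Let $e(d)=\langle k^d\rangle$. Since $k^0$ is regular there is a unit jet $h'$ with $k^dh(d)=h'(d)k^0$. This is an equation in $\mathbb C_\infty$, and applying $\eta$ gives $(*)$.

*Paths.* Let $e(d)=[\gamma^d]$. Every arrow $\gamma^0(a,b)$ is a factor of $pj(0)$ and hence regular. So for each $u\in I$ there is a unique unit jet $h_u$ with

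$$\gamma^d(0,u)\,h(d)=h_u(d)\,\gamma^0(0,u).\tag{4}$$

In particular $h_0=h$. For $a\le b$ the regularity of $\gamma^0(a,b)$ gives a unit jet $m$ with $\gamma^d(a,b)h_a(d)=m(d)\gamma^0(a,b)$. Precomposing with $\gamma^0(0,a)$ and using (4) at $a$, we see that $m$ satisfies (4) at $b$. Hence $m=h_b$, that is,

$$\gamma^d(a,b)\,h_a(d)=h_b(d)\,\gamma^0(a,b).\tag{5}$$

Now fix $d$ and put $\theta_u=\eta(h_u(d))$. When $a\approx b$, equation (5) is an equation in $\mathbb C_\infty$. So $\theta$ is a natural transformation from $\eta\gamma^0_\infty$ to $\eta\gamma^d_\infty$. For general $a\le b$, equation (5) says that $p\theta$ is natural on $\mathbb I$. By (3) and Lemma 2.5, $\theta$ is natural from $(\gamma^0)^\dagger$ to $(\gamma^d)^\dagger$. Its naturality square at $0\le1$ is $(*)$ with $h'=h_1$. $\square$

**Corollary 4.4.** *If every factor of an identity of $\mathbb C$ is regular, then $p:\mathbb C^\flat\to\mathbb C$ is in $\mathcal R$.*

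*Proof.* We check (L). Suppose that $p\alpha_0=\gamma_\infty$. For $a\in I$ the map $d\mapsto\alpha_0(a,a+d)$ is a unit jet on each $D_k$. By Proposition 4.3 it has the form $\eta h$, and applying $p$ gives $h(d)=\gamma(a,a+d)$. Therefore $\alpha_0=\eta\gamma_\infty$, and $\gamma^\dagger$ is the required path. $\square$

**Corollary 4.5.** *Let $\mathbb C$ be regular. Then $\mathbb C^\flat=\widetilde{\mathbb C}$. This category is regular, and $\eta$ is an isomorphism from $\mathbb C_\infty$ onto its jet part.*

*Proof.* Let $c$ be a $p$-homotopy in $\mathbb C^\flat$ over an arrow $f$, and let $u\in I$. By Proposition 4.3 we have $c(u+d)=\eta(h(d))c(u)$ on $D_k$. Applying $p$ gives $f=h(d)f$, so $h$ is constant by the uniqueness in Definition 4.1. Thus every $p$-homotopy is flat. Hence $\mathbb C^\flat\to\mathbb C$ is rigid and $\mathbb C^\flat=\widetilde{\mathbb C}$.

The functor $\eta$ is a monomorphism because $p\eta=\iota$. It lands in the jet part because $\mathbb C_\infty$ is a jet category. By Proposition 4.3, a vertical jet that starts in the image of $\eta$ stays in that image. So the image is the whole jet part.

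Finally, Proposition 4.3 gives the existence part of regularity for $\widetilde{\mathbb C}$, and shows that every unit jet in $\widetilde{\mathbb C}$ has the form $\eta h$. If $j(d)=\eta(h(d))j(0)$ then $pj(d)=h(d)\,pj(0)$. This determines $h$, since $\mathbb C$ is regular. $\square$

# 5 Lie's Second Theorem

In Section 5.1 we prove the Main Theorem. In Section 5.2 we apply it to simply connected categories, and in Section 5.3 we deduce its consequences for the adjunction (1).

## 5.1 A Necessary and Sufficient Condition

**Theorem 5.1.** *Let $\mathbb C$ be a category in $\mathcal E$ and consider the conditions:*

- *(a) $\mathbb C$ is flatly simply connected;*
- *(b) $\iota:\mathbb C_\infty\to\mathbb C$ is in $\mathcal L$;*
- *(c) $\mathbb C$ is weakly simply connected;*
- *(d) the functor $p:\widetilde{\mathbb C}\to\mathbb C$ has a section.*

*Then (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d). If every factor of an identity is regular, then (a) and (b) are equivalent. If $\mathbb C$ is regular, and in particular if $\mathbb C$ is a groupoid, then all four conditions are equivalent.*

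*Proof.* Since $\iota=p\eta$, Proposition 3.5 shows that (a) implies (b).

Assume (b). By Proposition 3.6 the square

$$\begin{array}{ccc}\mathbb C_\infty&\xrightarrow{\ \eta\ }&\widetilde{\mathbb C}\\ {\scriptstyle\iota}\downarrow&&\downarrow{\scriptstyle p}\\ \mathbb C&\xrightarrow{\ 1\ }&\mathbb C\end{array}$$

has a filler, and Lemma 3.4 gives (c). If the factors of identities are regular, then by Corollary 4.4 the same argument applies to $\mathbb C^\flat$ and gives (a). Clearly (c) implies (d).

Now let $\mathbb C$ be regular and let $\sigma$ be a section of $p$. If $k$ is a jet arrow then so is $\sigma k$. By Corollary 4.5 we have $\sigma k=\eta k'$ for some $k'$, and applying $p$ gives $k'=k$. Hence $\sigma\iota=\eta$ and $p$ is invertible by Lemma 3.4. Since $\mathbb C^\flat=\widetilde{\mathbb C}$, this proves (a). $\square$

Together with Remark 4.2 this is the Main Theorem. The next result is the analogue of Lie's first theorem.

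**Corollary 5.2.** *Let $\mathbb C$ be regular. Then $\mathbb C_\infty\to\widetilde{\mathbb C}\to\mathbb C$ is the integral factorisation of $\iota$. The category $\widetilde{\mathbb C}$ is regular and weakly simply connected, and it has the same jet part as $\mathbb C$. If $\mathbb C$ is integral complete then so is $\widetilde{\mathbb C}$, and $\widetilde{\mathbb C}\cong(\mathbb C_\infty)_{int}$.*

*Proof.* The factorisation, the regularity and the jet part are given by Propositions 3.5 and 3.6 and Corollary 4.5. Thus $\widetilde{\mathbb C}$ satisfies (b) of Theorem 5.1, and hence (c). The last statement holds because $\mathcal R$ is closed under composition and $(\mathbb C_\infty)_{int}$ is by definition the middle object in the factorisation of $\mathbb C_\infty\to1$. $\square$

## 5.2 Simply Connected Categories

**Proposition 5.3.** *Every simply connected category is a groupoid.*

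*Proof.* Choose smooth non-decreasing functions $\rho_1,\rho_2:\mathbb R\to[0,1]$ that fix $0$ and $1$, with $\rho_1(1/2)=1$ and $\rho_2(1/2)=0$. The difference $\rho_i(b)-\rho_i(a)$ is the product of $b-a$ with a non-negative smooth function. So by (A3) each $\rho_i$ is an endofunctor of $\mathbb I$.

Let $f:x\to y$ be the value of a path $\gamma$. There is a functor $H:\mathbb I^2\to\mathbb C$ with bottom $\gamma\rho_1$, top $\gamma\rho_2$ and constant left and right sides. Let $g:y\to x$ be the image of the arrow $(1/2,0)\le(1/2,1)$. The left half of the square gives $gf=1_x$ and the right half gives $fg=1_y$. $\square$

**Theorem 5.4.** *Every simply connected category has the Lie property.*

*Proof.* By Proposition 5.3 the category $\mathbb C$ is regular, so it suffices to find a section of $p:\widetilde{\mathbb C}\to\mathbb C$. Let $H:\mathbb I^2\to\mathbb C$ have bottom $\alpha$, right side $\beta$, left side $\alpha'$ and top $\beta'$. Then

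$$u\longmapsto[\beta_{u,1}]\,[H(-,u)]\,[\alpha'_{0,u}]$$

is a $p$-homotopy from $[\beta][\alpha]$ to $[\beta'][\alpha']$. Since $\mathbb C$ is simply connected, we conclude that $[\beta][\alpha]=[\beta'][\alpha']$ in $\widetilde{\mathbb C}$ whenever $|\beta||\alpha|=|\beta'||\alpha'|$.

Taking $\alpha'$ and $\beta$ constant shows that $\sigma(|\gamma|)=[\gamma]$ is well defined. It is defined on all arrows because $\mathbb C$ is path connected, and it preserves identities. Taking only $\alpha'$ constant shows that it preserves composition. Hence $\sigma$ is a section of $p$. $\square$

**Remark 5.5.** For groupoids, Definition 7.1 of [2] expresses simple connectedness using the pair groupoids on $I^2$ and on its boundary. The proof above works for that definition too, whether the boundary is read as the union of the four edges or as the zero locus of $s(1-s)t(1-t)$.

To see this, replace each path $\gamma$ by $\gamma\rho$, where $\rho$ is smooth, non-decreasing, fixes $0$ and $1$ and is constant near them. Linear interpolation between $\rho$ and the identity shows that $[\gamma\rho]=[\gamma]$ in $\widetilde{\mathbb C}$. The boundary data are now constant near the corners, so they glue along an open cover of the boundary.

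## 5.3 Integral Complete Categories

**Corollary 5.6.** *Let $\mathbb C$ be integral complete. Suppose either that $\mathbb C$ is regular or that its jet arrows are invertible. Then*

$$(-)_\infty:Cat(\mathcal E)(\mathbb C,\mathbb X)\longrightarrow Cat(\mathcal E)(\mathbb C_\infty,\mathbb X_\infty)$$

*is bijective for every integral complete $\mathbb X$ iff $\mathbb C$ is weakly simply connected.*

*Proof.* Every functor $\mathbb C_\infty\to\mathbb X$ lands in $\mathbb X_\infty$. So the bijectivity says that $\iota$ is the reflection of $\mathbb C_\infty$ into $Cat_{int}(\mathcal E)$, which is equivalent to $\iota\in\mathcal L$. Theorem 5.1 now gives necessity in both cases, and sufficiency in the first. In the second case, a weakly simply connected $\mathbb C$ is generated by jet arrows and values of paths. So it is a groupoid by Lemma 2.7, and the first case applies. $\square$

**Corollary 5.7.** *The functor $(-)_\infty$ restricts to an equivalence between the regular, weakly simply connected, integral complete categories and the jet parts of all regular integral complete categories.*

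*Proof.* It is full and faithful by Corollary 5.6 and essentially surjective by Corollary 5.2. $\square$

**Remark 5.8.** The groupoid version of [2] takes $\mathbb I$ to be the pair groupoid on $I$. All of our arguments so far remain valid for this choice, on reading "$a\le b$" as no condition on $a,b\in I$. If $\mathbb G$ and $\mathbb G_\infty$ are groupoids, then $\widetilde{\mathbb G}$ is generated by invertible arrows and has jet part $\mathbb G_\infty$. So the criterion is unchanged if lifting problems are posed only among groupoids whose jet parts are groupoids.

# 6 Examples and Counterexamples

In this section we show that Theorems 5.1 and 5.4 cover new cases, and we mark out their limits. In Sections 6.1 to 6.3, $\mathcal E$ is the Dubuc topos.

We will use the fact that the group $(R,+)$ is integral complete. This is a case of the results of [3], and it can also be checked with Lemma 2.6. A flat function has derivative zero and so is constant. Given $\alpha_0:\mathbb I_\infty\to(R,+)$, write $\alpha_0(a,a+d)=g(a)d$ for $d\in D$, and let $G$ be a primitive of $g$. Then $\alpha_0(a,b)=G(b)-G(a)$ when $b-a$ is a finite sum of elements of $D$. By (A1) the same equation holds whenever $a\approx b$.

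## 6.1 Cones and the Need for Regularity

**Example 6.1.** Let $K\subset R^n$ be an additive submonoid that contains $D_\infty^n$ and is closed under multiplication by $R_{\ge0}$. It is regular by Remark 4.2. For $v\in K$ let $\ell_v$ be the path $\ell_v(a,b)=(b-a)v$. The $p$-homotopy

$$u\longmapsto[\ell_{v'+uv}]\,[\ell_{(1-u)v}]\tag{6}$$

shows that $v\mapsto[\ell_v]$ is a section of $p$. Hence $K$ has the Lie property. Unless $K$ is a group it is not simply connected, by Proposition 5.3.

**Proposition 6.2.** *There is a weakly simply connected commutative monoid that does not have the Lie property.*

*Proof.* Let $\kappa:R_{\ge0}\to\mathbb M$ be the quotient of the additive monoid $R_{\ge0}$ in which $t$ and $t'$ are identified iff $t=t'$ or both exceed $1$. A nilpotent is identified only with itself. By (A2) jets in $\mathbb M$ lift to $R_{\ge0}$, so $\kappa$ restricts to an isomorphism $D_\infty\cong\mathbb M_\infty$.

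Since $\kappa(2)+\kappa(t)=\kappa(2)$, every homomorphism from $\mathbb M$ to a group is trivial. So the inclusion $D_\infty\to(R,+)$ does not extend to $\mathbb M$, and the Lie property fails.

On the other hand, put $\sigma(\kappa t)=[\kappa\ell_t]$ in $\widetilde{\mathbb M}$. This is well defined, because if $t,t'>1$ then linear interpolation between them gives a $p$-homotopy. It is a homomorphism by the image of (6) under $\kappa$, and $p\sigma=1$. For $d\in D_\infty$ we have $\ell_d=(\ell_1)_{0,d}$, so $\sigma\iota=\eta$ by (E3). By Lemma 3.4 the monoid $\mathbb M$ is weakly simply connected. $\square$

## 6.2 A Jet Part that is not Path Connected

We start from a non-zero function on a Weil spectrum that vanishes at $0$ and has zero differential. The existence of such functions goes back to Reiffen [14]. Let

$$f=x^5+y^5+x^2y^2,\qquad W=\mathbb R[x,y]/(f_x,f_y,x^6,y^6).$$

Let $\Lambda$ be the linear form on $\mathbb R[x,y]$ with $\Lambda(x^2y^2)=5$ and $\Lambda(x^5)=\Lambda(y^5)=-2$, vanishing on all other monomials. The only monomial multiple of $f_x=5x^4+2xy^2$ that involves one of these three monomials is $xf_x$, and $\Lambda(xf_x)=0$. The same holds symmetrically for $f_y$. So $\Lambda$ vanishes on the defining ideal of $W$. Since $\Lambda(f)=1$, the map $f:D_W\to R$ is not zero.

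Let $Z\subset R$ be the additive subgroup generated by the image of this map.

**Lemma 6.3.** *Let $X$ be representable. Every map to $Z$ from an open part of $X\times I^n$ is locally independent of the coordinates in $I^n$. In particular, internally every map $I\to Z$ is constant.*

*Proof.* Locally the map is a finite sum $\sum\pm f\circ a_i$, where the $a_i$ take values in $D_W$. Since $f_x$ and $f_y$ vanish on $D_W$, the chain rule shows that its derivatives along $I^n$ are zero. Both claims follow from the integration axiom. $\square$

**Proposition 6.4.** *There is a simply connected, integral complete groupoid whose jet part is a groupoid that is not path connected.*

*Proof.* For representable $X$, let $E_X\to\Gamma X$ be the étale space of the sheaf $U\mapsto Z(U)$ on $\Gamma X$. Let $P(X)$ be the set of pairs $(F,z)$, where $F\subset\Gamma X$ is closed and $z$ is a continuous section of $E_X$ over $F$. These pairs pull back along maps of the site and glue along open covers, so $P$ is an object of $\mathcal E$.

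Consider the pair groupoid $\nabla P$. A functor into $\nabla P$ is just a map on objects, so $\nabla P$ is integral complete.

*Simple Connectedness.* By Lemma 6.3, $E_{X\times I^n}$ is the pullback of $E_X$. So an element of $P(X\times I^n)$ is a closed set $F\subset\Gamma X\times[0,1]^n$ together with a continuous map $F\to E_X$ over $\Gamma X$. Suppose that such data are given compatibly on the faces of $I^n$. They glue to a continuous map on the union of the finitely many given closed sets. That union is closed in $\Gamma X\times[0,1]^n$, so we obtain an element of $P(X\times I^n)$ with the given faces. The cases $n=1$ and $n=2$ show that $\nabla P$ is simply connected.

*The Jet Part.* Let $\Sigma(X)$ be the set of closed subsets of $\Gamma X$, and let $\tau:P\to\Sigma$ forget $z$. Every jet in $\Sigma$ is constant, because a Weil spectrum has a single real point. So the two ends of a jet arrow of $\nabla P$ have the same image under $\tau$.

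Conversely, restriction of sections gives an epimorphism $\Sigma\times Z\to P$ over $\Sigma$. Any element of $Z$ can be reached from any other by finitely many jets of the form $a\mapsto z\pm f(a)$. Hence $(\nabla P)_\infty$ is the kernel pair of $\tau$, which is a groupoid.

The fibre of $\tau$ over the largest closed set is $Z$. So a path in $(\nabla P)_\infty$ that starts at $0\in Z$ stays in $Z$, and it is constant by Lemma 6.3. But $(0,f(a))$ is a jet arrow for every $a\in D_W$, and $f\ne0$. Therefore $(\nabla P)_\infty$ is not path connected. $\square$

## 6.3 Other Subcategories of Local Models

In Section 5 of [2] the jet part may be replaced by any $\mathcal E$-mono-coreflection. Theorem 5.4 does not hold at that level of generality.

**Example 6.5.** Let $\mathbb C'\subset\mathbb C$ be the subcategory generated by the jet arrows and all endomorphisms. Internally every functor preserves these subcategories, and $\mathbb C''=\mathbb C'$. So this construction is an $\mathcal E$-mono-coreflection. Since $\mathbb I'=\mathbb I_\infty$, it generates the same factorisation system $(\mathcal L,\mathcal R)$.

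Let $\mathbb G$ be the action groupoid of $(R,+)$ on $R/\mathbb Z$. It is path connected by linear interpolation. It is simply connected because compatible $R$-valued functions on the edges of a square extend to the square: add the linear interpolations in the two directions and subtract the bilinear interpolation of the corners.

Now $\mathbb G'$ is the action groupoid of $D_\infty\oplus\mathbb Z$. Consider the functor $\mathbb G'\to(R,+)$ given by $d+n\mapsto n$. Any extension to $\mathbb G$ would vanish on $\mathbb G_\infty$, and so would vanish everywhere by Theorem 5.4. Hence there is no extension, and $\mathbb G'\to\mathbb G$ is not in $\mathcal L$.

## 6.4 The Failure of Lie's Third Theorem

Finally we show that Corollary 5.7 cannot be extended to an equivalence with all jet categories, or even made to reach all jet groupoids. Here $\mathcal E$ is any well-adapted model. The example is modelled on the familiar non-integrable Lie algebroids over $S^2\times\mathbb R$ whose periods shrink to zero (compare [5]).

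Let $G$ be the group of unit quaternions and $S^2$ the sphere of unit imaginary quaternions. The jet part $G_\infty$ is a subgroup, because inversion takes jets to jets. Let $G_\infty\times D_\infty$ act on $S^2\times R$ by

$$(g,e)\cdot(\mathbf p,\lambda)=(g\mathbf pg^{-1},\lambda).$$

In the action groupoid, the subgroups

$$N_{(\mathbf p,\lambda)}=\{(\exp(\theta\mathbf p),-\lambda\theta):\theta\in D_\infty\}$$

of the isotropy groups are invariant under conjugation. Let $\mathbb K$ be the quotient by these subgroups. It is a quotient of a jet groupoid, and so is a jet groupoid.

**Proposition 6.6.** *There is no faithful functor from $\mathbb K$ to an integral complete category. In particular $\mathbb K$ is not the jet part of an integral complete category.*

*Proof.* Let $\phi:\mathbb K\to\mathbb X$ be a functor with $\mathbb X$ integral complete, and let $\lambda\in D$. Define $H:I^2\to G$ by

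$$H(s,t)=\exp(\pi s\,\mathbf i)\,\exp\big(\pi s(\mathbf i\cos\pi t+\mathbf j\sin\pi t)\big).$$

Then $H(s,0)=\exp(2\pi s\,\mathbf i)$, and $H=1$ on the other three sides. Define $F:\mathbb I_\infty^2\to\mathbb K$ on objects and arrows by

$$F(z)=(H(z)\,\mathbf i\,H(z)^{-1},\lambda),\qquad F(z,z')=(H(z')H(z)^{-1},0).$$

Three sides of $F$ are constant. On the bottom side, for $a\approx b$, the equation

$$(\exp(2\pi(b-a)\mathbf i),0)=(1,2\pi\lambda(b-a))$$

holds in $\mathbb K$. Since $\lambda$ is nilpotent, the right hand side makes sense for all $a\le b$. It defines a path $\delta$ in $\mathbb K$ at the object $(\mathbf i,\lambda)$.

By Lemma 2.7, $\phi F$ extends to $\mathbb I^2$. By uniqueness of extensions, three sides of the resulting square are constant and its bottom side is $\phi\delta$. Therefore $\phi(1,2\pi\lambda)=|\phi\delta|$ is an identity for every $\lambda\in D$.

Suppose that $(1,2\pi\lambda)$ is an identity in $\mathbb K$. Then there is a nilpotent $\theta$ with $\exp(\theta\mathbf i)=1$ and $2\pi\lambda=-\lambda\theta$. The first equation gives $\sin\theta=0$, so $\theta=0$ and hence $\lambda=0$. Thus if $\phi$ were faithful we would have $D=\{0\}$, contradicting (A1). $\square$

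# References

[1] Matthew Burke. *Synthetic Lie theory*. PhD thesis, Macquarie University.

[2] Matthew Burke. A synthetic version of Lie's second theorem. arXiv:1605.06378, 2016.

[3] Matthew Burke. Connected Lie groupoids are internally connected and integral complete in synthetic differential geometry. *SIGMA*, 13:007, 25 pages, 2017.

[4] Fritz Colonius, Eyüp Kizil, and Luiz A. B. San Martin. Covering space for monotonic homotopy of trajectories of control systems. *J. Differential Equations*, 216(2):324–353, 2005.

[5] Marius Crainic and Rui Loja Fernandes. Integrability of Lie brackets. *Ann. of Math. (2)*, 157(2):575–620, 2003.

[6] Žan Grad. Fundamentals of Lie categories. arXiv:2302.05233, 2023.

[7] Marco Grandis. *Directed algebraic topology*. Cambridge University Press, Cambridge, 2009.

[8] Eyüp Kizil and Jimmie Lawson. Lie semigroups, homotopy, and global extensions of local homomorphisms. *J. Lie Theory*, 25:753–774, 2015.

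[9] Anders Kock. On the integration theorem for Lie groupoids. *Czechoslovak Math. J.*, 39(3):423–431, 1989.

[10] Anders Kock. *Synthetic differential geometry*. Cambridge University Press, Cambridge, second edition, 2006.

[11] Kirill C. H. Mackenzie and Ping Xu. Integration of Lie bialgebroids. *Topology*, 39(3):445–467, 2000.

[12] Ieke Moerdijk and Janez Mrčun. On integrability of infinitesimal actions. *Amer. J. Math.*, 124(3):567–593, 2002.

[13] Ieke Moerdijk and Gonzalo E. Reyes. *Models for smooth infinitesimal analysis*. Springer-Verlag, New York, 1991.

[14] Hans-Jörg Reiffen. Das Lemma von Poincaré für holomorphe Differentialformen auf komplexen Räumen. *Math. Z.*, 101:269–284, 1967.

[15] Ahmed Gamal Shaltut. A category of locally convex Lie algebroids. arXiv:2607.07672, 2026.

[16] Chenchang Zhu. Lie II theorem for Lie algebroids via higher groupoids. arXiv:math/0701024, 2007.
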